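\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\fm}{\mathsf{Fm}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\inv}{{\sim}}
\newcommand{\bang}{{!}}
\newcommand{\crle}{\vdash_{\mathbf{RL}_e}}
\newcommand{\cfle}{\vdash_{\mathbf{FL}_e}}
\newcommand{\cmall}{\vdash_{\mathbf{MALL}}}
\newcommand{\cll}{\vdash_{\mathbf{LL}}}
\newcommand{\DIP}{\textsf{DIP}}
\newcommand{\CIP}{\textsf{CIP}}

\begin{document}

\begin{frontmatter}
\title{Interpolation by Compactness in Extensions of Linear Logic and Related Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fussner and Santschi: the full Lambek calculus with exchange, its $0$-free fragment, classical linear logic, and its multiplicative-additive fragment each have continuum-many axiomatic extensions with deductive interpolation, and the corresponding varieties each have continuum-many subvarieties with amalgamation. Beyond the algebraic completeness of these systems, the proof uses only first-order compactness and a quotient of a product of two abelian groups. For the three systems with the constant $0$, we also obtain continuum-many extensions with Craig interpolation.
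\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the question of how common interpolation is among substructural logics. In several familiar families it is scarce. Only seven consistent superintuitionistic logics have the deductive interpolation property (\DIP) \cite{Mak77}, and only countably many axiomatic extensions of H\'ajek's basic logic have it \cite{FSBL}. Fussner and Santschi \cite{FS} showed that the situation is quite different for the full Lambek calculus with exchange $\mathbf{FL}_e$, its $0$-free fragment $\mathbf{RL}_e$, classical linear logic $\mathbf{LL}$, and its multiplicative-additive fragment $\mathbf{MALL}$. Each has continuum-many axiomatic extensions with the \DIP, and each of the associated varieties has continuum-many subvarieties with the amalgamation property. We give a simpler proof of this result (Theorem~\ref{t:main}).

The proof in \cite{FS}, which is the only earlier one we know, starts from the abelian groups with no elements of certain prime orders. These are amalgamated by means of injective hulls, and turned into residuated lattices by adjoining bounds. The finitely subdirectly irreducible members of the resulting varieties are then determined using the congruence theory of residuated lattices, J\'onsson's Lemma, and a result of Czelakowski and Dziobiak \cite{CD90}. Amalgamation is lifted to the varieties by the congruence extension property and a transfer theorem of Fussner and Metcalfe \cite{FM}. Finally, a bridge theorem of Czelakowski and Pigozzi \cite{CP99} converts amalgamation into interpolation.

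We keep the examples of \cite{FS} and dispense with all of these tools. In the generating algebras the term $x\wedge 1$ takes only two values, so a single formula can say that one of finitely many premises fails or one of finitely many conclusions holds. Together with compactness, this reduces interpolation to gluing two valuations, which we do in an explicit quotient group. The argument treats the four languages at once and requires no description of the other members of the varieties.

The reduction follows the classical argument that relates amalgamation to quantifier-free interpolation for universal theories \cite{Bac75}. Coding clauses by single formulas is familiar from discriminator varieties (see \cite{BS81}), and our passage from interpolation to amalgamation is the usual method of diagrams (see \cite{Bac75,Met}). Our contribution is to observe that these elementary devices suffice for the whole theorem.

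Section~\ref{s:craig}, which is not needed for the main theorem, gives a second argument for $\mathbf{FL}_e$, $\mathbf{MALL}$, and $\mathbf{LL}$. It yields continuum-many extensions with the Craig interpolation property (\CIP), which the logics of \cite{FS} lack. This answers the question in \cite[Section~3.6.2]{Fus} of how many axiomatic extensions of $\mathbf{FL}_e$ have the \CIP.

\section{The logics and their algebras}

We recall what is needed to state the theorem, and refer to \cite{GJKO07,Font} for background.

\subsection{Algebraization}

A \emph{commutative residuated lattice} $\langle A,\wedge,\vee,\cdot,\to,1\rangle$ consists of a lattice and a commutative monoid on the same set, together with an operation $\to$ such that $ab\le c$ exactly when $a\le b\to c$. In particular, $1\le a\to b$ exactly when $a\le b$. It is \emph{pointed} if it has a further constant $0$. An \emph{A-algebra} is a pointed commutative residuated lattice that satisfies $(a\to0)\to0=a$ and has constants $\bot$ and $\top$ for a least and a greatest element. A \emph{girale} is an A-algebra with a unary operation $\bang$ satisfying
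\begin{equation}\label{e:girale}
\bang1=1,\qquad \bang a\le a\wedge1,\qquad \bang a\cdot\bang b=\bang(a\wedge b),\qquad \bang\bang a=\bang a.
\end{equation}
These four kinds of algebras form the varieties $\mathsf{RL}$, $\mathsf{PRL}$, $\mathsf{A}$, and $\mathsf{G}$.

In any of the four languages, $\fm(X)$ denotes the algebra of formulas over a set $X$ of variables, and $\var(\Gamma)$ the set of variables occurring in $\Gamma$. An \emph{assignment} is a homomorphism $v$ from a formula algebra into an algebra. It \emph{satisfies} $\varphi$ if $1\le v(\varphi)$. For a variety $\V$, we write $\Gamma\vdash_\V\varphi$ if every assignment into a member of $\V$ that satisfies all of $\Gamma$ satisfies $\varphi$. This does not depend on the ambient set of variables, which may have any cardinality. Deductive systems are taken over a fixed countably infinite set of variables.

An \emph{axiomatic extension} of a deductive system $\vdash$ is a relation $\vdash^\Sigma$ defined by $\Gamma\vdash^\Sigma\varphi\iff\Gamma\cup\Sigma\vdash\varphi$, where $\Sigma$ is closed under substitutions. As in \cite{FS}, we start from the standard algebraization of the four systems.

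\begin{thm}[{\cite{GO06,Agl}; \cite[Corollary~3.40]{Font}}]\label{t:alg}
The systems $\crle$, $\cfle$, $\cmall$, and $\cll$ coincide with $\vdash_{\mathsf W}$ for $\mathsf W=\mathsf{RL}$, $\mathsf{PRL}$, $\mathsf{A}$, and $\mathsf{G}$, respectively. In each case, $\vdash_\V$ is an axiomatic extension of $\vdash_{\mathsf W}$ for every subvariety $\V$ of $\mathsf W$.
\end{thm}

\subsection{Interpolation and amalgamation}

A system $\vdash$ has the \DIP{} if $\Gamma\vdash\varphi$ implies that $\Gamma'\vdash\varphi$ for some set $\Gamma'$ of consequences of $\Gamma$ with $\var(\Gamma')\subseteq\var(\Gamma)\cap\var(\varphi)$. It has the \CIP{} if $\vdash\varphi\to\psi$ implies that $\vdash\varphi\to\delta$ and $\vdash\delta\to\psi$ for some $\delta$ with $\var(\delta)\subseteq\var(\varphi)\cap\var(\psi)$.

A variety $\V$ has the \emph{amalgamation property} if, whenever $\mathbf B,\mathbf C\in\V$ have a common subalgebra $\mathbf A$, there are embeddings of $\mathbf B$ and $\mathbf C$ into one member of $\V$ that agree on $A$. By renaming elements, we may always assume that $B\cap C=A$.

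\section{Continuum-many extensions with deductive interpolation}

We begin with the algebras of \cite{FS} (see also \cite{GZ}). Given an abelian group $G$, order $G\cup\{\bot,\top\}$ so that $G$ is an antichain between two new bounds. Extend the multiplication commutatively by $\bot a=\bot$ for all $a$ and $\top a=\top$ for $a\ne\bot$. Let $\inv$ invert the elements of $G$ and exchange $\bot$ with $\top$, and put
\[
a\to b=\inv(a\cdot\inv b),\qquad 0=1,\qquad \bang a=a\wedge1.
\]
Call the resulting algebra $\R(G)$. Note that $\inv a=a\to1$, so $\inv$ is available in all four languages, and that
\begin{equation}\label{e:two}
a\wedge1=1\ \text{ if } a\in\{1,\top\},\qquad a\wedge1=\bot\ \text{ otherwise}.
\end{equation}
By the form of the definition, a group embedding $G\to K$ extends to an embedding $\R(G)\to\R(K)$ that fixes $\bot$ and $\top$.

\begin{lemma}\label{l:girale}
$\R(G)$ is a girale.
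\end{lemma}

\begin{proof}
The order is a bounded lattice, and the multiplication, obtained by adjoining two absorbing elements in turn, is that of a commutative monoid. Both $a\le b$ and $a\cdot\inv b\le1$ say that $a=\bot$, $b=\top$, or $a=b\in G$. Since $\inv\inv a=a$, it follows that
\[
ab\le c\iff ab\cdot\inv c\le1\iff a\le\inv(b\cdot\inv c)=b\to c,
\]
and that $(a\to0)\to0=a$. The conditions \eqref{e:girale} follow from \eqref{e:two}.
\end{proof}

Now fix one of the four languages and a set $P$ of primes. Call an abelian group \emph{$P$-torsion-free} if it has no element whose order lies in $P$. A \emph{$P$-number} is a positive integer whose prime factors all lie in $P$. In a $P$-torsion-free group, $g^n=1$ implies $g=1$ for every $P$-number $n$.

Let $\V_P$ be the variety generated by the algebras $\R(G)$, taken in the chosen language, with $G$ $P$-torsion-free. A \emph{valuation} is an assignment into one of these generators. We write $\Gamma\models_P\varphi$ if every valuation satisfying $\Gamma$ satisfies $\varphi$.

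A valuation \emph{realizes} a pair $(T,F)$ of sets of formulas if it satisfies every member of $T$ and no member of $F$. For finite $T$ and finite non-empty $F$, put
\[
\chi(T,F)\;=\;\prod_{\alpha\in T}(\alpha\wedge1)\;\to\;\bigvee_{\beta\in F}(\beta\wedge1),
\]
where the empty product is $1$. By \eqref{e:two}, both sides of the implication take values in $\{\bot,1\}$. Hence, for every valuation $v$,
\begin{equation}\label{e:chi}
v\text{ does not satisfy }\chi(T,F)\iff v\text{ realizes }(T,F).
\end{equation}

\begin{lemma}\label{l:compact}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F\neq\emptyset$ and no valuation realizes $(\Gamma\cup T,F)$, then $\Gamma\models_P\chi(T_0,F_0)$ for some finite $T_0\subseteq T$ and finite non-empty $F_0\subseteq F$.
\item The relations $\models_P$ and $\vdash_{\V_P}$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that the girales $\R(G)$ with $G$ $P$-torsion-free are, up to isomorphism, the models of a first-order theory. Its axioms say that $\bot\ne\top$, that the other elements form an abelian group under $\cdot,\inv,1$, that this group has no element of order $p$ (one axiom for each $p\in P$), and that the operations are as defined above. Regard the propositional variables as new constants, so that satisfaction of $\alpha$ is expressed by the sentence $\alpha\wedge1=1$. By compactness, there are finite $T_0\subseteq T$ and $F_0\subseteq F$ such that no valuation realizes $(\Gamma\cup T_0,F_0)$. We may enlarge $F_0$ to be non-empty, and then \eqref{e:chi} gives the claim.

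For (ii), clearly $T\vdash_{\V_P}\varphi$ implies $T\models_P\varphi$. Conversely, let $T\models_P\varphi$. By (i) with $\Gamma=\emptyset$ and $F=\{\varphi\}$, there is a finite $T_0\subseteq T$ such that the identity $\chi(T_0,\{\varphi\})\wedge1\approx1$ holds in the generators of $\V_P$, and hence in $\V_P$. An assignment into a member of $\V_P$ that satisfies $T$ sends the antecedent of $\chi(T_0,\{\varphi\})$ to $1$, so it satisfies $\varphi$.
\end{proof}

The next lemma contains all the group theory that we need.

\begin{lemma}\label{l:glue}
Let $v$ and $w$ be valuations, into $\R(G)$ and $\R(H)$, that satisfy the same members of $\fm(X)$. Then there are a $P$-torsion-free abelian group $K$ and embeddings $i\colon\R(G)\to\R(K)$ and $j\colon\R(H)\to\R(K)$ such that $iv$ and $jw$ agree on $\fm(X)$.
\end{lemma}

\begin{proof}
A formula $\alpha$ has value $\top$ exactly when $\alpha$ is satisfied and $\inv\alpha$ is not, and value $\bot$ exactly when $\inv\alpha$ is satisfied and $\alpha$ is not. It has value $1$ exactly when both are satisfied. So, on $\fm(X)$, the valuations $v$ and $w$ take each of the values $\top,\bot,1$ at the same formulas. We may therefore define
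\begin{align*}
M&=\{(v(\alpha),w(\alpha)^{-1}) : \alpha\in\fm(X),\ v(\alpha)\in G\}\subseteq G\times H,\\
N&=\{z\in G\times H : z^n\in M\text{ for some $P$-number }n\}.
\end{align*}
Since $\fm(X)$ contains $1$ and is closed under $\cdot$ and $\inv$, the set $M$ is a subgroup of $G\times H$, and hence so is $N$. The group $K=(G\times H)/N$ is $P$-torsion-free, because $z^p\in N$ implies $z\in N$ for $p\in P$.

Put $i(g)=(g,1)N$ and $j(h)=(1,h)N$. If $(g,1)\in N$, then $g^n=v(\alpha)$ and $w(\alpha)=1$ for some $P$-number $n$ and some $\alpha\in\fm(X)$. Thus $g^n=1$, and so $g=1$. Hence $i$ is injective, and likewise so is $j$. Extend both maps by fixing $\bot$ and $\top$. For $\alpha\in\fm(X)$, either $v(\alpha)=w(\alpha)\in\{\bot,\top\}$ or $(v(\alpha),w(\alpha)^{-1})\in M\subseteq N$. In both cases $iv(\alpha)=jw(\alpha)$.
\end{proof}

\begin{prop}\label{p:dip}
Suppose that $\Gamma\cup\Delta\models_P\varphi$. Let $X=\var(\Gamma)\cap\var(\Delta\cup\{\varphi\})$ and $\Gamma'=\{\delta\in\fm(X):\Gamma\models_P\delta\}$. Then $\Gamma'\cup\Delta\models_P\varphi$.
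\end{prop}

\begin{proof}
Let $v$ be a valuation satisfying $\Gamma'\cup\Delta$. Let $T$ be the set of members of $\fm(X)$ that $v$ satisfies, and let $F=\fm(X)\setminus T$.

We claim that some valuation $w$ realizes $(\Gamma\cup T,F)$. If $F\neq\emptyset$ and there were no such $w$, then Lemma~\ref{l:compact}(i) would give a formula $\chi(T_0,F_0)\in\Gamma'$ with $T_0\subseteq T$ and $F_0\subseteq F$. By \eqref{e:chi}, $v$ would not satisfy it, a contradiction. If $F=\emptyset$, then $\bot$ is not in the language, and hence neither is $\top$. In this case the map sending every formula to $1$ is a valuation, and serves as $w$.

As $v$ and $w$ satisfy the same members of $\fm(X)$, Lemma~\ref{l:glue} gives embeddings $i,j$ such that $iv$ and $jw$ agree on $X$. So there is a valuation $u$ that agrees with $jw$ on $\var(\Gamma)$ and with $iv$ on $\var(\Delta\cup\{\varphi\})$. Embeddings preserve and reflect satisfaction. Therefore $u$ satisfies $\Gamma\cup\Delta$, hence also $\varphi$, and it follows that $v$ satisfies $\varphi$.
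\end{proof}

Amalgamation now follows by applying the proposition to diagrams.

\begin{prop}\label{p:ap}
$\V_P$ has the amalgamation property.
\end{prop}

\begin{proof}
Let $\mathbf A$ be a common subalgebra of $\mathbf B,\mathbf C\in\V_P$ with $B\cap C=A$, and use the elements of $B\cup C$ as variables. Let $\Delta\subseteq\fm(B)$ and $\Gamma\subseteq\fm(C)$ be the sets of formulas satisfied in $\mathbf B$ and $\mathbf C$, respectively, when each variable is assigned to itself. Then $\Gamma\cap\fm(A)=\Delta\cap\fm(A)$. By Lemma~\ref{l:compact}(ii), $\Delta$ contains all its $\models_P$-consequences in $\fm(B)$, and $\Gamma$ contains all its $\models_P$-consequences in $\fm(C)$.

Whenever $b=f^{\mathbf B}(b_1,\dots,b_n)$ for a basic operation $f$, the set $\Delta$ contains $b\to f(b_1,\dots,b_n)$ and its converse, and similarly for $\mathbf C$ and $\Gamma$. So any valuation satisfying $\Gamma\cup\Delta$ restricts to homomorphisms on $\mathbf B$ and $\mathbf C$, and these agree on $A$.

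Suppose that all such valuations identify $b,b'\in B$. Then $\Gamma\cup\Delta\models_P b\to b'$. The set $\Gamma'$ of Proposition~\ref{p:dip} lies in $\Gamma\cap\fm(A)\subseteq\Delta$, so $\Delta\models_P b\to b'$ and $b\le b'$. By symmetry, $b=b'$. Thus any two distinct elements of $B$, and likewise of $C$, are separated by such a valuation. Choose one for each pair. The product of their codomains belongs to $\V_P$, and the induced maps from $\mathbf B$ and $\mathbf C$ are embeddings that agree on $A$.
\end{proof}

It remains only to count.

\begin{thm}[Fussner and Santschi \cite{FS}]\label{t:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The amalgamation property holds for continuum-many subvarieties of each of $\mathsf{RL}$, $\mathsf{PRL}$, $\mathsf{A}$, and $\mathsf{G}$.
\item The \DIP{} holds for continuum-many axiomatic extensions of each of $\crle$, $\cfle$, $\cmall$, and $\cll$.
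\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{l:girale} and Proposition~\ref{p:ap}, each $\V_P$ is a subvariety of the variety in question and has the amalgamation property. By Theorem~\ref{t:alg} and Lemma~\ref{l:compact}(ii), $\models_P$ is an axiomatic extension of the system in question. It has the \DIP{} by Proposition~\ref{p:dip} with $\Delta=\emptyset$. Moreover, for every prime $p$,
\[
x^p\models_P x\iff p\in P.
\]
Indeed, if $p\in P$ and $G$ is $P$-torsion-free, then $a^p\in\{1,\top\}$ implies $a\in\{1,\top\}$ in $\R(G)$. If $p\notin P$, then the cyclic group of order $p$ is $P$-torsion-free, and sending $x$ to a generator satisfies $x^p$ but not $x$. So distinct sets of primes give distinct logics and, by Lemma~\ref{l:compact}(ii), distinct varieties. There are continuum-many sets of primes, and there are at most continuum-many logics or varieties in a finite language.
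\end{proof}

\section{Continuum-many extensions with Craig interpolation}\label{s:craig}

We end with a second argument, which applies when $0$ is in the language and so does not cover $\crle$. Let $\vdash$ be one of $\cfle$, $\cmall$, and $\cll$. We use two known facts. First, $\vdash$ has the \CIP{} and the \DIP{} \cite{GJKO07,Roo94}. Second, if $\Sigma\vdash\varphi$, then $\vdash\sigma\to\varphi$ for some finite product $\sigma$ of formulas $\alpha\wedge1$ with $\alpha\in\Sigma$ \cite{GO06}, where for $\cll$ the factors are $\bang\alpha$ instead \cite{Avr88}. Note that $\Sigma\vdash\sigma$. The following lemma is a device borrowed from modal logic; see \cite{Rau83,GM05}.

\begin{lemma}\label{l:constant}
If $\Sigma$ is a set of variable-free formulas, then $\vdash^\Sigma$ is an axiomatic extension of $\vdash$ with the \DIP{} and the \CIP.
\end{lemma}

\begin{proof}
The set $\Sigma$ is trivially closed under substitutions. As $\var(\Sigma)=\emptyset$, a deductive interpolant for $\Gamma\cup\Sigma\vdash\varphi$ is one for $\Gamma\vdash^\Sigma\varphi$. If $\vdash^\Sigma\varphi\to\psi$, then $\vdash\sigma\cdot\varphi\to\psi$ for some variable-free $\sigma$ with $\vdash^\Sigma\sigma$. A Craig interpolant for this implication in $\vdash$ is one for $\varphi\to\psi$ in $\vdash^\Sigma$.
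\end{proof}

\begin{thm}
Each of $\cfle$, $\cmall$, and $\cll$ has continuum-many axiomatic extensions with both the \CIP{} and the \DIP.
\end{thm}

\begin{proof}
For a prime $p$, let $\alpha_p=(0^p\wedge1)\to0$. Given a prime $q$, let $G$ be cyclic of order $q$ with generator $g$, and reinterpret $0$ in $\R(G)$ as $g$. The map $a\mapsto(a\to g)$ exchanges $\bot$ with $\top$ and sends $a\in G$ to $a^{-1}g$. It is thus an involution, and the algebra is still a girale. In this girale $\alpha_q$ has value $g\not\ge1$, while $\alpha_p$ has value $\bot\to g=\top$ for every prime $p\neq q$. Hence $\{\alpha_p:p\in P\}\vdash\alpha_q$ if and only if $q\in P$. The sets $\{\alpha_p:p\in P\}$ therefore axiomatize pairwise distinct extensions, and Lemma~\ref{l:constant} applies to each.
\end{proof}

\end{document}
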